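# Axiomatizing generating–cogenerating subcategories without functorial finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kvamme axiomatized the functorially finite generating–cogenerating subcategories of abelian categories, together with their rigid, precluster tilting and cluster tilting variants. We remove functorial finiteness: three independent axioms characterize all generating–cogenerating subcategories, and the ambient abelian category is still unique. We also solve the problem for quasi-abelian categories and for weakly idempotent complete exact categories, where we classify all ambient categories. As an application, for every $d\ge2$ we construct a $d$-exact category that is not a $d$-cluster tilting subcategory of any exact category. This answers a question of Kvamme.

## 1. Introduction

### Conventions

Categories are additive and, apart from sheaf categories, essentially small (otherwise enlarge the universe). Subcategories are full, additive and closed under isomorphisms. For exact categories we follow [Bü]. We abbreviate "weakly idempotent complete" to *wic*. Wic exact categories satisfy *cancellation*: if $ea$ is a deflation then so is $e$, and dually [Bü, 7.6].

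A subcategory $\mathcal X$ of an exact category is:

- *generating–cogenerating* if every object admits a deflation from, and an inflation into, an object of $\mathcal X$;
- *thick* if, whenever it contains two terms of a conflation, it contains the third (closure under summands is not required);
- *$d$-rigid* if $\operatorname{Ext}^i(\mathcal X,\mathcal X)=0$ for $0<i<d$;
- *$d$-cluster tilting* if it is generating–cogenerating, functorially finite, and equal to both its left and its right orthogonal for $\operatorname{Ext}^i$, $0<i<d$.

We use $d$-kernels, $d$-abelian categories and $d$-exact categories as in [J].

Following [K1], a list of axioms *axiomatizes* a class of subcategories if two things hold. An additive category satisfies the axioms exactly when it is equivalent to a member of the class. Moreover, the ambient category is unique up to an equivalence compatible with the embeddings.

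### Previous results

Kvamme [K1, Theorem 1.2] axiomatized the *functorially finite* generating–cogenerating subcategories of abelian categories by six axioms, (A1)–(A3) and their duals. He axiomatized the $d$-rigid ones by seven axioms, and the $d$-precluster tilting and $d$-cluster tilting ones by ten each. That $d$-abelian categories are $d$-cluster tilting was proved independently in [EN]. The strongest later results I know of are these.

- Grevstad [Gr, Theorem 3.3] describes *contravariantly finite* generating–cogenerating subcategories of exact categories through their categories of admissibly presented functors.
- Gulisz [Gu, §3] shows that, in the definition of a $d$-abelian category, the existence of $d$-cokernels can be weakened to the existence of weak cokernels.
- Hanihara [H, Theorem 6.2] describes the quasi-abelian categories having a generator–cogenerator with *noetherian* endomorphism ring.
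- Rump [R2] embeds an idempotent complete *exact* category into a maximal exact category in which it is biresolving.
- Kvamme [K2] proves that every *wic $d$-exact* category is $d$-cluster tilting in a unique wic exact category. He asks whether the embedding exists without the wic hypothesis [K2, Question 1].

Below, $\mathcal X$ need not have weak kernels, weak cokernels, or an exact or $d$-exact structure.

### New results

Call $f$ a *local kernel* of $g$ if $gf=0$ and, whenever $ga=0$, there is an epimorphism $e$ of $\mathcal X$ such that $ae$ factors through $f$. Weak kernels are local kernels. A sequence is *locally exact* if each map is a local kernel of the next. In the following axioms we write $f_i\colon X_i\to X_{i-1}$.

- **(E)** Every epimorphism is a cokernel.
- **(K)** Every morphism has a local kernel.
- **(C)** Every morphism is a local kernel.
- **(R$_d$)** Every epimorphism $f_1$ extends to a locally exact sequence $X_{d+1}\to\dots\to X_0$ in which $f_i$ is a weak cokernel of $f_{i+1}$ for $1\le i\le d$.
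- **(P$_d$)** Let $X_{d+1}\to\dots\to X_0$ be locally exact. If $f_1,\dots,f_d$ are weak kernels, then $f_{d+1}$ is a weak cokernel. If $f_2,\dots,f_{d+1}$ are weak cokernels, then $f_1$ is a weak kernel.

**Theorem A.** *The axioms* (E), (K), (C) *are independent, and they axiomatize the generating–cogenerating subcategories of abelian categories. The following subclasses are axiomatized as indicated.*

| Subclass | Axioms |
|---|---|
| $d$-rigid | (R$_d$), (K), (C) |
| functorially finite | (E), (C), weak kernels and weak cokernels exist |
| functorially finite and $d$-rigid | (R$_d$), (C), weak kernels and weak cokernels exist |
| $d$-precluster tilting | the previous line, (P$_d$), idempotent complete |
| $d$-cluster tilting | (R$_d$), (C), $d$-kernels exist, wic |

The first assertion and the first row treat strictly larger classes than [K1] (Example 7). The other rows shorten all four of Kvamme's lists. In particular, his axioms (A2)$^{\rm op}$ and (A3)$^{\rm op}$ are redundant (Remark 6). The last row does not even assume that weak cokernels exist.

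For exact categories one must record which morphisms are deflations and inflations. A class $D$ of morphisms of $\mathcal X$ is a *covering class* if:

- **(D1)** $D$ contains the identities and is closed under composition, and $ea\in D$ implies $e\in D$.
- **(D2)** If $e\in D$ and $a$ have the same target, then $ae'=ea'$ for some $e'\in D$ and some $a'$.
- **(D3)** Every member of $D$ is a cokernel in $\mathcal X$.

Let $D$ be a covering class on $\mathcal X$, and $I$ one on $\mathcal X^{\rm op}$. Consider a pair $(f,g)$ with $gf=0$.

- It is *$D$-exact* if, whenever $ga=0$, some $ae$ with $e\in D$ factors through $f$.
- It is *$I$-coexact* if, whenever $bf=0$, some $mb$ with $m\in I$ factors through $g$.

A complex is *biexact* if it has both properties at every term. We call $(D,I)$ an *exact datum* if moreover:

- **(D4)** Every $e\in D$ occurs in a biexact complex $\cdots\to X_2\to X_1\xrightarrow{e}X_0\to0$, and every $m\in I$ occurs in a biexact complex $0\to X^0\xrightarrow{m}X^1\to X^2\to\cdots$.

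A *hull* of $(\mathcal X,D,I)$ is a wic exact category containing $\mathcal X$, up to equivalence, as a generating–cogenerating subcategory, such that $D$ and $I$ are exactly the deflations and inflations between objects of $\mathcal X$. Two hulls are *equivalent* if there is an equivalence of exact categories between them compatible with the embeddings.

**Theorem B.** *Let $D$ and $I$ be classes of morphisms in an additive category $\mathcal X$. A hull of $(\mathcal X,D,I)$ exists if and only if $(D,I)$ is an exact datum. In that case:*

1. *Up to equivalence, there is a unique hull $\mathcal G$ in which every biexact complex is acyclic.*
2. *Every hull is equivalent to exactly one thick subcategory of $\mathcal G$ containing $\mathcal X$, and every such subcategory is a hull.*
3. *A hull that has kernels is equivalent to $\mathcal G$.*

Uniqueness can fail here. If $\Lambda$ is a non-semisimple self-injective algebra, then $\operatorname{proj}\Lambda$ and $\operatorname{mod}\Lambda$ are hulls of the same datum on $\operatorname{proj}\Lambda$. Proposition 5 characterizes functorial finiteness, rigidity and (pre)cluster tilting in every hull.

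We give a quasi-abelian category the exact structure consisting of all kernel–cokernel pairs.

**Theorem C.** *Let $D$ be the class of all cokernels in $\mathcal X$, and $I$ the class of all kernels. The following conditions axiomatize the generating–cogenerating subcategories of quasi-abelian categories.*

- **(Q1)** *$D$ and $I$ are covering classes on $\mathcal X$ and $\mathcal X^{\rm op}$.*
- **(Q2)** *Every $g$ occurs in a $D$-exact pair $(f,g)$, and every $f$ occurs in an $I$-coexact pair $(f,g)$.*
- **(Q3)** *If $X_3\to X_2\to X_1\to X_0$ is $D$-exact at $X_2$ and $X_1$, then it is $I$-coexact at $X_2$. If it is $I$-coexact at $X_2$ and $X_1$, then it is $D$-exact at $X_1$.*

Finally, we answer [K2, Question 1] in the negative.

**Theorem D.** *For every $d\ge2$ there is a $d$-exact category that is not equivalent, as a $d$-exact category, to a $d$-cluster tilting subcategory of any exact category.*

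**Sources of the methods.** The use of sheaves follows the Gabriel–Quillen embedding. Covering classes and local kernels have close relatives in Rump's left exact categories [R1], Shulman's unary sites [S] and Coulembier's pretopologies [Co]. Condition (a) below is Keller's [Ke]. Lemma 2 is a local version of an argument in [K1, §6]. The category $\mathcal G$ generalizes Rump's acyclic closure [R2]. The induction in Proposition 5(4) is in the style of Auslander–Buchweitz [AB].

## 2. Sheaves and two lemmas

Let $D$ be a covering class on $\mathcal X$. By (D1) and (D2), the sieves containing a member of $D$ form an additive Grothendieck topology. Let $\mathcal S$ be its category of additive sheaves $\mathcal X^{\rm op}\to\mathrm{Ab}$. We use the following standard facts ([BQ]; see also [Co]).

- A presheaf $F$ is a sheaf if and only if the following holds for each $e\colon Y\to X$ in $D$: every $b\in F(Y)$ with $ba=0$ whenever $ea=0$ is uniquely of the form $xe$.
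- $\mathcal S$ is a Grothendieck category, its kernels are computed objectwise, and sheafification is exact.
- A presheaf sheafifies to zero if and only if each of its elements is killed by a member of $D$.
- A map $F\to F'$ is epic in $\mathcal S$ if and only if, for each $x\in F'(X)$, some $xe$ with $e\in D$ lifts to $F$. We call this *local lifting*.

By (D3), representable functors are sheaves, so we regard $\mathcal X$ as a subcategory of $\mathcal S$. Local lifting, (D1) and (D2) give:

**(S)** *A morphism of $\mathcal X$ is epic in $\mathcal S$ if and only if it lies in $D$. A pair in $\mathcal X$ is exact in $\mathcal S$ if and only if it is $D$-exact.*

Now let $\mathcal X$ be a subcategory of any exact category $\mathcal B$. A *resolution* of $A$ is a complex $\cdots\to X_2\to X_1\to A\to0$ spliced from conflations
$$K_i\rightarrowtail X_i\twoheadrightarrow K_{i-1}\qquad(i\ge1,\ X_i\in\mathcal X,\ K_0=A).$$
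*Coresolutions* are defined dually. Consider two conditions.

- **(a)** For every deflation $B\to X$ with $X\in\mathcal X$, there is a map $X'\to B$ with $X'\in\mathcal X$ such that the composite $X'\to X$ is a deflation.
- **(b)** The kernel of every deflation between objects of $\mathcal X$ has a resolution.

Condition (a) holds if $\mathcal X$ is generating. It holds for $\mathcal X\subseteq\mathcal S$ by local lifting.

**Lemma 1.** *Under* (a) *and* (b), *the objects having a resolution form a thick subcategory $\mathcal R$ of $\mathcal B$.*

*Proof.* We repeatedly use that the kernel of a composite of two deflations is an extension of their kernels.

*Extensions.* Let $\mathcal R'$ consist of the objects having a finite filtration by inflations with factors in $\mathcal R$. It is closed under extensions. We show that each $B\in\mathcal R'$ admits a deflation from $\mathcal X$ with kernel in $\mathcal R'$. Iterating this gives $\mathcal R'=\mathcal R$.

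Induct on the length of the filtration. Take a conflation $A\rightarrowtail B\twoheadrightarrow C$ with $C\in\mathcal R$ and $A$ of smaller length. Choose a deflation $X_1\to C$ from $\mathcal X$ with kernel in $\mathcal R$. Applying (a) to $B\times_CX_1\to X_1$ gives a map $X\to B$ such that $X\to C$ is a composite of deflations $X\to X_1\to C$. By (b), the kernel $K$ of $X\to C$ lies in $\mathcal R'$. By induction there is a deflation $X'\to A$ with kernel $K'\in\mathcal R'$. By the five lemma and the $3\times3$ lemma [Bü, 3.2, 3.6], $X'\oplus X\to B$ is a deflation whose kernel is an extension of $K$ by $K'$.

Now let $A\rightarrowtail B\twoheadrightarrow C$ be any conflation.

*Cokernels.* Suppose $A,B\in\mathcal R$. Choose a deflation $X\to B$ with kernel in $\mathcal R$. The kernel of $X\to C$ is an extension of objects of $\mathcal R$. Hence $C\in\mathcal R$.

*Kernels.* Suppose $B,C\in\mathcal R$. Choose a deflation $X_1\to C$ with kernel in $\mathcal R$. Then $P=B\times_CX_1$ lies in $\mathcal R$, being an extension of $B$ by that kernel. Choose a deflation $X\to P$ with kernel $L\in\mathcal R$. The kernel $N$ of $X\to P\to X_1$ lies in $\mathcal R$ by (b). The conflation $L\rightarrowtail N\twoheadrightarrow A$ and the previous case give $A\in\mathcal R$. ∎

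Let $J$ be a covering class on $\mathcal X^{\rm op}$. For $A\in\mathcal B$, let $H^i(A)$ be the $J$-sheafification of $\operatorname{Ext}^i_{\mathcal B}(A,-)|_{\mathcal X}$. Conflations give long exact sequences in $H^*$. By (S) for $\mathcal X^{\rm op}$, a pair in $\mathcal X$ is $J$-coexact if and only if $H^0$ takes it to an exact sequence.

**Lemma 2.** *Assume* (a). *Suppose that every deflation $e\colon X_1\to X_0$ between objects of $\mathcal X$ extends to a resolution of $X_0$ that is $J$-coexact at $X_2,\dots,X_d$. Then $H^i$ vanishes on $\mathcal X$ for $0<i<d$.*

*Proof.* Induct on $i$. Take such an $e$ and such a resolution. We have
$$H^0(K_i)=\ker\big(H^0(X_{i+1})\to H^0(X_{i+2})\big).$$
So coexactness at $X_{i+1}$ says that $H^0(X_i)\to H^0(K_i)$ is epic. Hence the first of the connecting maps
$$H^0(K_i)\to H^1(K_{i-1})\to\dots\to H^{i-1}(K_1)\to H^i(X_0)$$
is zero. By the induction hypothesis, all of them except possibly the last are epic. Therefore the last is zero, and $H^i(e)\colon H^i(X_0)\to H^i(X_1)$ is monic.

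Let $\xi\in\operatorname{Ext}^i(X_0,Y)$ with $Y\in\mathcal X$. It is killed by pulling back along the final deflation of a Yoneda extension representing it. By (a), it is then killed by some deflation $e\colon X_1\to X_0$ with $X_1\in\mathcal X$. As $H^i(e)$ is monic, $\xi$ maps to zero in $H^i(X_0)$. Since $\xi$ was arbitrary, $H^i(X_0)=0$. ∎

## 3. Proof of Theorem B

### Necessity

**Lemma 3.** *Let $\mathcal E$ be a hull of $(\mathcal X,D,I)$.*

1. *Let $gf=0$ in $\mathcal X$, and suppose that $g$ has a kernel in $\mathcal E$. Then $(f,g)$ is $D$-exact if and only if the map $\bar f$ to $\ker g$ induced by $f$ is a deflation. The dual statement holds for $I$-coexactness.*
2. *Acyclic complexes with terms in $\mathcal X$ are biexact, and every object of $\mathcal E$ is a cycle object of such a complex.*
3. *$(D,I)$ is an exact datum.*

*Proof.* (1) Suppose $\bar f$ is a deflation and $ga=0$. Pull $\bar f$ back along the map to $\ker g$ induced by $a$, and precompose with a deflation from $\mathcal X$. This gives $e\in D$ such that $ae$ factors through $f$.

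Conversely, choose a deflation $\bar a\colon X\to\ker g$ with $X\in\mathcal X$. By $D$-exactness, some deflation $\bar ae$ factors through $\bar f$. By cancellation, $\bar f$ is a deflation.

(2) The first claim follows from (1). For the second, splice a resolution and a coresolution.

(3) Axiom (D1) follows from cancellation. For (D2), take the pullback and a deflation onto it from $\mathcal X$. For (D3), a deflation $e\colon Y\to X$ is the cokernel, even in $\mathcal E$, of any composite $X'\twoheadrightarrow\ker e\rightarrowtail Y$ with $X'\in\mathcal X$. For (D4), resolve $\ker e$ and use (2). The statements about $I$ are dual. ∎

### Construction of $\mathcal G$

Let $(D,I)$ be an exact datum. Apply §2 with $\mathcal B=\mathcal S$ and $J=I$. By (S) and (D4), Lemma 1 applies, and Lemma 2 applies for every $d$. So $\mathcal R$ is thick in $\mathcal S$, and $H^i(\mathcal X)=0$ for all $i>0$. Put
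$$\mathcal P=\{F\in\mathcal R: H^i(F)=0\text{ for all }i>0\}.$$
This subcategory contains $\mathcal X$ and is closed in $\mathcal S$ under extensions and kernels of epimorphisms. In particular, it is an exact category.

**Lemma 4.**

1. *The cycle objects in $\mathcal S$ of a biexact complex lie in $\mathcal P$.*
2. *Let $0\to A\to B\to F\to0$ be exact in $\mathcal S$ with $F\in\mathcal P$, and let $j\colon A\to X$ with $X\in\mathcal X$. Then $mj$ extends to $B$ for some $m\in I$.*

*Proof.* (1) By (S), the complex is spliced from exact sequences $0\to Z^n\to X^n\to Z^{n+1}\to0$. So each $Z^n$ lies in $\mathcal R$. Coexactness at $X^{n-1}$ says that $H^0(X^n)\to H^0(Z^n)$ is epic. Since $H^i(X^n)=0$ for $i>0$, we get $H^1(Z^{n+1})=0$ and $H^{i+1}(Z^{n+1})\cong H^i(Z^n)$ for $i\geq1$ and all $n$. Induction on $i$ finishes the proof.

(2) The pushout along $j$ defines a class in $\operatorname{Ext}^1(F,X)$. Since $H^1(F)=0$, some $m\in I$ kills it. ∎

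By (D4) and Lemma 4(1), every $m\in I$ is an inflation in $\mathcal P$ whose cokernel has a coresolution in $\mathcal P$.

Let $u\colon X\to B$ be an inflation in $\mathcal P$ with $X\in\mathcal X$. Lemma 4(2) with $j=1_X$ gives $t\colon B\to X'$ with $tu\in I$. This proves the dual of (a) for $\mathcal X\subseteq\mathcal P$. If also $B\in\mathcal X$, then $u\in I$ by the dual of (D1). This proves the dual of (b).

By the dual of Lemma 1,
$$\mathcal G=\{F\in\mathcal P: F\text{ has a coresolution in }\mathcal P\}$$
is thick in $\mathcal P$. It is therefore closed in $\mathcal S$ under extensions and kernels of epimorphisms. So $\mathcal G$ is a wic exact category, and its deflations are its morphisms that are epic in $\mathcal S$.

Since $\mathcal G\subseteq\mathcal R$, the subcategory $\mathcal X$ is generating in $\mathcal G$. It is cogenerating by definition. The deflations between objects of $\mathcal X$ are the members of $D$, by (S). The inflations between them are the members of $I$, as shown above. Thus $\mathcal G$ is a hull. By Lemma 4(1), the cycle objects of a biexact complex have coresolutions in $\mathcal P$. So every biexact complex is acyclic in $\mathcal G$.

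### Classification of hulls

Let $\mathcal E$ be any hull, and put $yA=\mathcal E(-,A)|_{\mathcal X}$.

*Step 1: $y$ is an exact, fully faithful functor $\mathcal E\to\mathcal G$.* Each $e\in D$ is the cokernel in $\mathcal E$ of a morphism of $\mathcal X$, so $yA$ is a sheaf. The functor $y\colon\mathcal E\to\mathcal S$ preserves all existing kernels. It sends deflations to epimorphisms: to lift locally, pull back and take a deflation from $\mathcal X$. So $y$ is exact.

The map $\mathcal E(A,B)\to\mathcal S(yA,yB)$ is bijective for $A\in\mathcal X$ by Yoneda's lemma. For general $A$, a resolution gives a cokernel presentation $X_2\to X_1\to A\to0$ that $y$ preserves. Bijectivity follows.

By Lemma 3(2), $yA$ is a cycle object of a biexact complex. So $yA\in\mathcal G$.

*Step 2: $y$ reflects conflations.* Suppose that $p\colon B\to C$ becomes epic in $\mathcal S$. Choose a deflation $q\colon X\to C$ with $X\in\mathcal X$. By local lifting, $qe$ factors through $p$ for some $e\in D$. By cancellation, $p$ is a deflation. Since $y$ is fully faithful and preserves kernels, it reflects conflations. This also shows that its essential image $y\mathcal E$ is closed under kernels of epimorphisms.

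*Step 3: $y\mathcal E$ is thick in $\mathcal G$.* Let $0\to yA\to F\to yC\to0$ be exact. By local lifting, some deflation $X\to C$ with $X\in\mathcal X$ lifts to $F$. Let $K$ be its kernel. Then $F$ is the pushout of $yK\to X$ along a map $yK\to yA$. Since $y$ is full and exact, $F$ is the image of the corresponding pushout in $\mathcal E$.

Next let $0\to yA\to yB\to F\to0$ be exact with $F\in\mathcal G$. Choose an inflation $j\colon A\to X$ with $X\in\mathcal X$. By Lemma 4(2), some inflation $mj$ factors through $A\to B$. By cancellation, $A\to B$ is an inflation. Hence $F\in y\mathcal E$.

*Conclusion.* So $\mathcal E$ is equivalent to the thick subcategory $y\mathcal E$. Conversely, a thick subcategory of $\mathcal G$ containing $\mathcal X$ inherits each defining property of a hull, and its functor $y$ is isomorphic to its inclusion. Equivalent hulls have the same image under $y$. This proves (2).

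By Lemma 3(2), every object of $\mathcal G$ is a cycle object of a biexact complex. In particular, it is the kernel in $\mathcal S$ of a morphism of $\mathcal X$. Hence $y\mathcal E=\mathcal G$ if all biexact complexes are acyclic in $\mathcal E$, and also if $\mathcal E$ has kernels. This proves (1) and (3). ∎

## 4. Finiteness, rigidity and cluster tilting

Fix a hull $\mathcal E$ of $(\mathcal X,D,I)$. A morphism of $\mathcal X$ is *admissible* if it is a deflation followed by an inflation in $\mathcal E$. If $\mathcal E$ is abelian, all morphisms are admissible. If $\mathcal E=\mathcal G$, the admissible morphisms are the differentials of biexact complexes. Every object of $\mathcal E$ is the kernel of an admissible morphism, and also the cokernel of one.

In this section, read (R$_d$) with "member of $D$" for "epimorphism" and "$D$-exact" for "locally exact". Read (P$_d$) as a condition on $d+1$ consecutive differentials of acyclic complexes with terms in $\mathcal X$.

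In [K1, §8], a *$d$-precluster tilting* subcategory is a functorially finite, $d$-rigid, generating–cogenerating subcategory that is closed under summands and satisfies:

**(T$_d$)** Let $K_i\rightarrowtail X_i\twoheadrightarrow K_{i-1}$, $1\le i\le d$, be conflations with $X_i\in\mathcal X$. If all the deflations are right $\mathcal X$-approximations, then $K_d\to X_d$ is a left approximation. If all the inflations are left approximations, then $X_1\to K_0$ is a right approximation.

**Proposition 5.**

1. *$\mathcal X$ is contravariantly (covariantly) finite if and only if every admissible morphism has a weak kernel (weak cokernel).*
2. *$\mathcal X$ is $d$-rigid if and only if* (R$_d$) *holds.*
3. (T$_d$) *is equivalent to* (P$_d$).
4. *$\mathcal X$ is $d$-cluster tilting if and only if it is wic, satisfies* (R$_d$), *and every admissible morphism has a $d$-kernel.*

*Proof.* (1) Weak kernels of an admissible morphism $g$ correspond to right approximations of $\ker g$. The other case is dual.

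(2) Suppose that $\mathcal X$ is $d$-rigid. Extend $f_1\in D$ to a resolution of $X_0$. It is $D$-exact, and $f_1$ is a cokernel of $f_2$. For $1\le i<d$ and $Y\in\mathcal X$, dimension shifting embeds $\operatorname{Ext}^1(K_{i-1},Y)$ in $\operatorname{Ext}^i(X_0,Y)=0$. So every map $K_i\to Y$ extends to $X_i$. This says that $f_{i+1}$ is a weak cokernel of $f_{i+2}$.

Conversely, by repeated use of Lemma 3(1), the sequence in (R$_d$) is the beginning of a resolution. Let $J$ be the class of split monomorphisms. It is a covering class on $\mathcal X^{\rm op}$ for which every presheaf is a sheaf. Lemma 2 then gives $d$-rigidity.

(3) An admissible morphism $X\twoheadrightarrow K\rightarrowtail X'$ is a weak kernel if and only if $X\to K$ is a right approximation. For "if", use that $K\to X'$ is the kernel of a morphism of $\mathcal X$. Dually, it is a weak cokernel if and only if $K\to X'$ is a left approximation. Every chain of conflations as in (T$_d$) extends to an acyclic complex with terms in $\mathcal X$, so the claim follows.

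(4) Right approximations are deflations, by cancellation.

Suppose that $\mathcal X$ is $d$-cluster tilting. It is closed under summands, hence wic, and it satisfies (R$_d$) by (2). Resolve the kernel of an admissible morphism by successive right approximations. Dimension shifting gives $\operatorname{Ext}^j(\mathcal X,K_i)=0$ for $1\le j\le i<d$. So $K_{d-1}\in\mathcal X$, and we obtain a $d$-kernel.

For the converse, put $\mathcal R_{-1}=\mathcal C_{-1}=\{0\}$. Let $\mathcal R_n$ consist of the objects $A$ with a conflation $K\rightarrowtail X\twoheadrightarrow A$, where $X\in\mathcal X$ and $K\in\mathcal R_{n-1}$. Define $\mathcal C_n$ dually. A $d$-kernel of an admissible morphism $g$ gives a resolution of $\ker g$ by right approximations with $K_d=0$. Hence $\mathcal E=\mathcal R_{d-1}$, and $\mathcal X$ is contravariantly finite. By (2) and dimension shifting,
$$\operatorname{Ext}^1(\mathcal X,\mathcal R_n)=0=\operatorname{Ext}^1(\mathcal C_n,\mathcal X)\qquad\text{for }n\le d-2.\tag{$*$}$$

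*Claim.* For $0\le n\le d-1$, every $A\in\mathcal E$ has a conflation $K\rightarrowtail B\twoheadrightarrow A$ with $K\in\mathcal R_{d-2-n}$ and $B\in\mathcal C_n$.

For $n=0$ this is the equality $\mathcal E=\mathcal R_{d-1}$. Assume it for some $n\le d-2$. Choose a conflation $A\rightarrowtail X\twoheadrightarrow A'$ with $X\in\mathcal X$, and a conflation $K\rightarrowtail B\twoheadrightarrow A'$ as in the claim. Put $P=X\times_{A'}B$. By $(*)$, we have $P\cong K\oplus X\in\mathcal R_{d-2-n}$. So there is a conflation $L\rightarrowtail X'\twoheadrightarrow P$ with $X'\in\mathcal X$ and $L\in\mathcal R_{d-3-n}$. The kernel $N$ of $X'\to P\to B$ lies in $\mathcal C_{n+1}$. Since $P\to B$ has kernel $A$, there is a conflation $L\rightarrowtail N\twoheadrightarrow A$. This proves the claim.

The case $n=d-1$ gives $\mathcal E=\mathcal C_{d-1}$. By $(*)$, $\mathcal X$ is covariantly finite.

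Finally, let $A\in\mathcal R_n$ with $n\le d-1$, and suppose $\operatorname{Ext}^i(A,\mathcal X)=0$ for $0<i<d$. We show $A\in\mathcal X$ by induction on $n$. Take $K\rightarrowtail X\twoheadrightarrow A$ with $K\in\mathcal R_{n-1}$. Dimension shifting gives $\operatorname{Ext}^1(A,K)=0$, so $X\cong A\oplus K$. As a summand of $X$, the object $K$ satisfies the same vanishing condition as $A$. So $K\in\mathcal X$ by induction. Since $\mathcal X$ is wic, $A\in\mathcal X$. The other orthogonal is treated dually, using $\mathcal E=\mathcal C_{d-1}$. ∎

## 5. Proof of Theorem A

Write Epi and Mono for the classes of epimorphisms and monomorphisms of $\mathcal X$.

**Necessity and uniqueness.** Let $\mathcal X$ be generating–cogenerating in an abelian category $\mathcal A$. An epimorphism of $\mathcal X$ is epic in $\mathcal A$, because its cokernel embeds in an object of $\mathcal X$. The dual holds for monomorphisms. So $\mathcal A$ is a hull of $(\mathcal X,\mathrm{Epi},\mathrm{Mono})$, and it is unique by Theorem B(3).

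Axiom (E) is (D3). By Lemma 3(1), a sequence in $\mathcal X$ is locally exact if and only if it is exact in $\mathcal A$. Hence (K) holds because $\mathcal X$ is generating, and (C) holds because $\mathcal X$ is cogenerating.

**Existence.** Assume (E), (K) and (C). We first show that Epi is a covering class. Only (D2) needs proof.

Let $e\colon Y\to X$ be epic and let $a\colon Z\to X$. Then $(e,-a)\colon Y\oplus Z\to X$ is epic, so it is the cokernel of some $\binom{a'}{e'}\colon W\to Y\oplus Z$. In particular $ea'=ae'$. If $be'=0$, then $(0,b)=c(e,-a)$ for some $c$. Now $ce=0$ forces $c=0$, so $b=0$. Thus $e'$ is epic.

Form the sheaf category $\mathcal S$ for this class. By (S) and repeated use of (K), the kernel and the cokernel in $\mathcal S$ of any morphism of $\mathcal X$ have resolutions. By Lemma 1, $\mathcal R$ is thick in $\mathcal S$.

Let $\varphi\colon A\to B$ be a morphism of $\mathcal R$. Choose a presentation $X_2\xrightarrow{f}X_1\to B\to0$ and an epimorphism $X\to A$, with $X,X_1,X_2\in\mathcal X$. By local lifting, we may assume that $X\to B$ lifts to $X_1$. Then
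$$\operatorname{coker}\varphi=\operatorname{coker}(X_2\oplus X\to X_1)\in\mathcal R.$$
Thickness gives $\operatorname{im}\varphi\in\mathcal R$, and then $\ker\varphi\in\mathcal R$. So $\mathcal R$ is abelian, and $\mathcal X$ is generating in it.

By (C), $f$ is a local kernel of some $g\colon X_1\to X_0$. By (S), $B=\operatorname{coker}f$ embeds in $X_0$. So $\mathcal X$ is cogenerating.

**The table.** Axiom (R$_d$) implies (E), since an epic weak cokernel is a cokernel. The existence of weak kernels, or of $d$-kernels, implies (K). So each row implies (E), (K) and (C). The table now follows from Proposition 5, together with the fact that a subcategory of an abelian category is closed under summands exactly when it is idempotent complete.

**Independence.** Let $k$ be a field. If all epimorphisms split, then (E) holds and local kernels are weak kernels.

*Only* (E) *fails* for finitely generated free abelian groups. Kernels exist. Any $f\colon X\to Y$ is a local kernel of the projection from $Y$ onto the torsion-free quotient of $\operatorname{coker}f$, since multiplication by a nonzero integer is epic. But the epimorphism $2\colon\mathbb Z\to\mathbb Z$ is not a cokernel.

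*Only* (C) *fails* for finitely generated free modules over $R=k[x,y]/(x,y)^2$. Weak kernels exist. Every nonzero finitely generated module maps nontrivially to $R$, so epimorphisms are surjective and split. Axiom (C) would embed the injective hull of $k$ in a free module, which is impossible as $R$ is not self-injective.

*Only* (K) *fails* for the category $\mathcal X$ of contractible cochain complexes of vector spaces of at most countable dimension that are finite-dimensional in each positive degree, with all chain maps. These complexes are projective among all complexes. The cokernel $C$ of a morphism of $\mathcal X$ embeds in $\operatorname{cone}(1_C)\in\mathcal X$. Hence every morphism is a weak kernel, and epimorphisms are surjective and split.

Let $V$ have countably infinite dimension. Map the complex $V\xrightarrow{1}V$ in degrees $-1,0$ to the same complex in degrees $-2,-1$, by the identity in degree $-1$. The kernel is $V$ placed in degree $0$. A map from $W\in\mathcal X$ to this kernel factors through $W^0/\partial W^{-1}\subseteq W^1$, so it has finite rank. But every vector of $V$ is hit by a map from $k\xrightarrow{1}k$ in degrees $0,1$. So there is no weak kernel. ∎

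**Remark 6.** Kvamme's (A1) and (A1)$^{\rm op}$ assert the existence of weak kernels and weak cokernels, and his (A2) is (E). Given $f$, take a weak cokernel $g$ of $f$, a weak kernel $h$ of $g$, a weak kernel $h'$ of $h$, and write $f=hl$. His (A3) says that $(l,h')$ is epic.

These four axioms imply (C). Indeed, if $ga=0$ then $a=ha'$. By (D2), $a'e=(l,h')u$ for some epimorphism $e$, so $ae=(f,0)u$. Thus $\mathcal X$ is a functorially finite generating–cogenerating subcategory by Theorem A. By [K1, Theorem 1.2], it then satisfies (A2)$^{\rm op}$ and (A3)$^{\rm op}$.

**Example 7.** Let $\Lambda$ be the path algebra of an oriented cycle with $d\ge1$ vertices, modulo the paths of length two. It is self-injective. A simple module $S$ is not projective and satisfies $\operatorname{Ext}^i(S,S)=0$ for $0<i<d$.

In $\prod_{n\ge1}\operatorname{mod}\Lambda$, let $\mathcal X$ consist of the sequences whose terms lie in $\operatorname{add}(\Lambda\oplus S)$ and are almost all projective. It is generating–cogenerating and $d$-rigid. The object $(S,S,\dots)$ has neither a left nor a right approximation, since either would factor $1_S$ through a projective module. So $\mathcal X$ has neither weak kernels nor weak cokernels, but Theorem A applies to it.

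## 6. Proof of Theorem C

**Necessity and uniqueness.** Let $\mathcal X$ be generating–cogenerating in a quasi-abelian category $\mathcal A$. Every object of $\mathcal A$ is the kernel of a morphism of $\mathcal X$. Therefore a cokernel in $\mathcal X$ remains a cokernel in $\mathcal A$, and so is a deflation. Conversely, deflations between objects of $\mathcal X$ are cokernels in $\mathcal X$, by Lemma 3(3). With the dual statements, this shows that $\mathcal A$ is a hull of $(\mathcal X,D,I)$. It is unique by Theorem B(3).

Lemma 3 gives (Q1) and (Q2). Under the first hypothesis of (Q3), Lemma 3(1) identifies $\operatorname{coker}(X_3\to X_2)$ with $\ker(X_1\to X_0)$. The map from this object to $X_1$ is an inflation. So the dual of Lemma 3(1) gives coexactness at $X_2$. The second half of (Q3) is dual.

**Existence.** Assume (Q1)–(Q3). For $e\in D$, the sequence $X_1\xrightarrow{e}X_0\to0$ is $D$-exact by (D2), and it is $I$-coexact because $e$ is epic. Extend it $D$-exactly to the left by (Q2). The result is biexact by (Q3). With the dual argument this proves (D4), so the hull $\mathcal G$ exists.

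Given $g\colon X_1\to X_0$ in $\mathcal X$, use (Q2) to choose sequences
$$\cdots\to X_3\to X_2\xrightarrow{f}X_1\xrightarrow{g}X_0,\qquad X_2\xrightarrow{f}X_1\xrightarrow{c}Y^1\to Y^2\to\cdots,$$
the first $D$-exact and the second $I$-coexact. By (Q3), the spliced complex $\cdots\to X_2\to X_1\to Y^1\to\cdots$ is biexact, except possibly for $D$-exactness at $X_1$. But $mg$ factors through $c$ for some monomorphism $m\in I$. So $ca=0$ implies $ga=0$, which gives $D$-exactness there too. Hence the object $\operatorname{im}g\cong\operatorname{coker}f$ of $\mathcal S$ is a cycle object of a biexact complex, and it lies in $\mathcal G$.

Now let $\varphi\colon A\to B$ be a morphism of $\mathcal G$. Its image in $\mathcal S$ is the image of a composite $X\twoheadrightarrow A\to B\rightarrowtail Y$ with $X,Y\in\mathcal X$, so it lies in $\mathcal G$. Thus $A\to\operatorname{im}\varphi$ is a deflation, and $\varphi$ has a kernel that is an inflation.

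The axioms and the characterization of $\mathcal G$ in Theorem B(1) are self-dual. So every morphism also has a cokernel that is a deflation. The kernels and cokernels of $\mathcal G$ are therefore exactly its inflations and deflations, which are stable under pushout and pullback respectively. Hence $\mathcal G$ is quasi-abelian. ∎

## 7. Proof of Theorem D

Every exact category $\mathcal F$ is an extension-closed subcategory of its weak idempotent completion $\widehat{\mathcal F}$. For each $K\in\widehat{\mathcal F}$ there is $C\in\mathcal F$ with $K\oplus C\in\mathcal F$; see [Bü, §§6–7] and [K2, §2].

A $d$-cluster tilting subcategory of $\mathcal F$ carries an induced $d$-exact structure ([J, Theorem 4.14], as corrected in [K2, Theorem 8.1]). The only property of this structure that we use is that its admissible sequences are acyclic in $\widehat{\mathcal F}$.

### The category

Fix $d\ge2$. Let $\Lambda$ be the path algebra of the linearly oriented quiver $A_{d+1}$, modulo the paths of length two. Its indecomposable modules are the simples $S_0,\dots,S_d$ and projective-injective modules $P_1,\dots,P_d$, with exact sequences
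$$0\to S_i\to P_i\to S_{i-1}\to0.$$
Put $P_0=S_0$, which is injective, and $P_{d+1}=S_d$, which is projective.

The subcategory $\mathcal N_0=\operatorname{add}(P_0\oplus\dots\oplus P_{d+1})$ is a standard example of a $d$-cluster tilting subcategory. Indeed, splicing the sequences above shows that it is $d$-rigid and that every module has a resolution and a coresolution with at most $d$ terms. So $\mathcal N_0$ is $d$-abelian [J, Theorem 3.16].

Let $\mathcal A$ be the category of eventually constant sequences $(A_n)_{n\ge1}$ in $\operatorname{mod}\Lambda$, with eventually constant sequences of maps as morphisms. Let $\mathcal N\subseteq\mathcal A$ consist of the sequences with all terms in $\mathcal N_0$. Constructions and factorizations can be carried out termwise, making the same choice in all large positions. Consequently $\mathcal A$ is abelian, $\mathcal N$ is $d$-abelian and generating–cogenerating, and every object of $\mathcal A$ has a finite resolution by $\mathcal N$.

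Let $\nu$ denote the multiplicity of $S_0$ as a direct summand of a module. For $X\in\mathcal N$ with eventual value $X_\infty$, put
$$\mu(X)=\sum_{n\ge1}\big(\nu(X_n)-\nu(X_\infty)\big)\in\mathbb Z,\qquad \mathcal M=\{X\in\mathcal N:\mu(X)\ge0\}.$$
Since $\mu$ is additive, $\mathcal M$ is an additive subcategory. The object $U=(S_0,0,0,\dots)$ has $\mu(U)=1$. So for each $X\in\mathcal N$ we have $X\oplus U^r\in\mathcal M$ for large $r$.

It follows that $\mathcal M$ is generating–cogenerating in $\mathcal A$. It also follows that, for diagrams in $\mathcal M$, being a monomorphism, an epimorphism, a $d$-kernel or a $d$-cokernel means the same in $\mathcal M$ as in $\mathcal N$.

### $\mathcal M$ is $d$-exact

Declare all $d$-exact sequences of $\mathcal M$ admissible. The corresponding class makes $\mathcal N$ a $d$-exact category [J, Theorem 4.4]. We check [J, Definition 4.2] for $\mathcal M$. Closure under weak isomorphisms and axiom (E0) are immediate.

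A monomorphism $X^0\to X^1$ of $\mathcal M$ extends to a $d$-exact sequence $X^0\to\dots\to X^{d+1}$ in $\mathcal N$. Add the contractible complexes $U^r\xrightarrow{1}U^r$ in degrees $i,i+1$ for $2\le i\le d$. Since $d\ge2$, for large $r$ this gives a $d$-exact sequence in $\mathcal M$ with the same first map. So the admissible monomorphisms are all the monomorphisms, and they are closed under composition. This is (E1).

Axiom (E2) concerns an admissible sequence $X^\bullet$ and a map $X^0\to Y^0$ in $\mathcal M$. It asks for an extension to a chain map
$$(X^0\to\dots\to X^d)\longrightarrow(Y^0\to\dots\to Y^d)$$
whose cone is a map followed by a $d$-cokernel of it, and such that $Y^0\to Y^1$ is an admissible monomorphism. Such a chain map exists in $\mathcal N$. Add $U^r\xrightarrow{1}U^r$ to $Y^\bullet$ in degrees $i,i+1$ for $1\le i\le d-1$. For large $r$ all terms then lie in $\mathcal M$. The cone changes by a contractible summand, and the first map remains monic. This proves (E2).

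The dual axioms follow in the same way.

### $\mathcal M$ is not $d$-cluster tilting

Suppose that $\mathcal M$ is $d$-cluster tilting in an exact category $\mathcal F$ inducing this $d$-exact structure. Then $\mathcal M$ is generating–cogenerating in $\widehat{\mathcal F}$. Every epimorphism of $\mathcal M$ ends an admissible sequence, so it is a deflation in $\widehat{\mathcal F}$. The dual holds for monomorphisms. Thus $\widehat{\mathcal F}$ is a hull of $(\mathcal M,\mathrm{Epi},\mathrm{Mono})$.

By §5, the abelian category $\mathcal A$ is a hull of the same datum. By Theorem B, we may identify $\widehat{\mathcal F}$ with a thick subcategory of $\mathcal A$ containing $\mathcal M$. This subcategory contains $\mathcal N$, because of the split conflations $X\rightarrowtail X\oplus U^r\twoheadrightarrow U^r$. Finite resolutions then give $\widehat{\mathcal F}=\mathcal A$. In particular, $\mathcal F$ is closed under extensions in $\mathcal A$.

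Regard $S_i$ as a constant sequence. Choose $C\in\mathcal F$ with $S_i\oplus C\in\mathcal F$, and a conflation $L\rightarrowtail V_i\twoheadrightarrow C$ in $\mathcal F$ with $V_i\in\mathcal M$. The conflation
$$L\rightarrowtail S_i\oplus V_i\twoheadrightarrow S_i\oplus C$$
shows that $S_i\oplus V_i\in\mathcal F$. Put $V=V_0\oplus\dots\oplus V_d$.

Consider the modules
$$P_{\rm ev}=\bigoplus_{i\text{ even}}P_i,\qquad P_{\rm odd}=\bigoplus_{i\text{ odd}}P_i\qquad(0\le i\le d+1).$$
Taking the summands in order of decreasing index, we see that each has a composition series with factors $S_d,S_{d-1},\dots,S_0$, from bottom to top. However, $\nu(P_{\rm ev})=1$ and $\nu(P_{\rm odd})=0$.

Let $T_n\in\mathcal N$ equal $P_{\rm odd}$ in the first $n$ positions and $P_{\rm ev}$ afterwards. Then $\mu(T_n)=-n$, and $T_n$ has a filtration in $\mathcal A$ whose factors are the constant sequences $S_d,\dots,S_0$. Hence $T_n\oplus V$ has a filtration with factors $S_i\oplus V_i$, and so it lies in $\mathcal F$.

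For large $r$, the object $T_n\oplus V$ is a direct summand in $\mathcal F$ of $T_n\oplus V\oplus U^r\in\mathcal M$. A $d$-cluster tilting subcategory is closed under summands, so $T_n\oplus V\in\mathcal M$. Therefore $\mu(V)-n\ge0$ for every $n$, a contradiction. ∎
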